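\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Singularities in every class]{Finite time singularities of the line bundle mean curvature flow in every class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On any compact K\"ahler manifold of dimension $n\geq 2$, we show that every real $(1,1)$ class contains a form from which the line bundle mean curvature flow becomes singular in finite time. One eigenvalue blows up, at one point, at the rate $(T-t)^{-1}$. Next we prove that the hypercritical value $(n-1)\frac\pi2$ is the exact threshold for a bound on the phase to guarantee long time existence. In particular, supercritical phase does not suffice. Finally, we show that singularity formation survives $C^0$ perturbations of the potential, so the potentials whose flow exists for all time are nowhere dense in $C^0$.
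\end{abstract}

\maketitle

\section{Introduction}

Consider a compact K\"ahler manifold $(X,\omega)$ of complex dimension $n$, together with a class $[\alpha]\in H^{1,1}(X,\R)$. If $\lambda_1\geq\dots\geq\lambda_n$ are the eigenvalues of $\omega^{-1}\alpha$, the \emph{phase} of $\alpha$ is
$$\Theta(\alpha)=\sum_j\arctan\lambda_j,$$
and the \emph{deformed Hermitian-Yang-Mills} (dHYM) equation asks for a representative whose phase is a constant $\hat\theta$. The phase is \emph{supercritical} if it exceeds $(n-2)\frac\pi2$, and \emph{hypercritical} if it exceeds $(n-1)\frac\pi2$. The elliptic existence theory is well developed throughout the supercritical range \cite{Ch,CJY}.

Jacob and Yau \cite{JY} proposed to find solutions by means of the \emph{line bundle mean curvature flow}
\begin{equation}\label{flow}
\dot\phi_t=\Theta(\alpha_t)-\hat\theta,\qquad \alpha_t=\alpha_0+\ddb\phi_t,\qquad \phi_0=0.
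\end{equation}
It has a unique smooth solution on a maximal interval $[0,T(\alpha_0))$. Building on their estimates, Takahashi \cite[Theorem 3.1]{Ta} showed that
\begin{equation}\label{hyper}
\Theta(\alpha_0)>(n-1)\tfrac\pi2\ \text{ on }X\quad\Longrightarrow\quad T(\alpha_0)=\infty.
\end{equation}
Han and Jin \cite{HJ} proved long time existence and convergence, at any phase, when the initial potential is $C^2$ close to that of a dHYM solution.

In the other direction, Chan and Jacob \cite[Theorem 1.1]{CJ} found the first finite time singularity. Their example lives on the blowup of $\mathbb P^n$ at a point, for a suitable K\"ahler form and class, and uses Calabi symmetry to reduce \eqref{flow} to a flow of plane curves. They expected singularities for every pair of classes on that manifold, and asked whether examples exist on more general K\"ahler manifolds. Our first result settles both points, and also describes the singularity.

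\begin{theorem}\label{main}
Let $(X,\omega)$ be a compact K\"ahler manifold of dimension $n\geq2$, and let $\alpha$ be any smooth closed real $(1,1)$ form. Fix $o\in X$, $\eps>0$, $1\leq q<\infty$ and $\theta\in[0,(n-1)\frac\pi2]$. There is a neighborhood $\Omega$ of $o$ of diameter less than $\eps$, and a function $\psi\in C_c^\infty(\Omega)$ with $\|\psi\|_{W^{2,q}}<\eps$, such that $\alpha_0=\alpha+\ddb\psi$ has the following properties.
\begin{enumerate}[(i)]
\item On $\Omega$, the phase $\Theta(\alpha_0)$ stays within $\eps$ of the closed interval with endpoints $\Theta(\alpha)(o)$ and $\theta$.
\item The maximal time $T=T(\alpha_0)$ is less than $\eps$. There is a constant $C$ such that, for $t$ close to $T$, the eigenvalues of $\omega^{-1}\alpha_t$ satisfy
$$\frac{1}{C(T-t)}\leq\max_X\lambda_1\leq\frac C{T-t},\qquad |\lambda_j|\leq C\quad(j\geq2).$$
\item There is a point $o_*\in\Omega$ such that $\alpha_t$ converges smoothly on compact subsets of $X\setminus\{o_*\}$ as $t\to T$.
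\end{enumerate}
\end{theorem}

The symmetry $\alpha\mapsto-\alpha$ gives the corresponding statement for negative $\theta$, with $\lambda_n\to-\infty$. The assumption $n\geq2$ is necessary, because on a curve the only eigenvalue is $\tan\Theta(\alpha_t)$, which is bounded by the maximum principle.

Since no condition on the class excludes singularities, one looks for conditions on the initial form. Bounds on the phase are the natural candidates, as the flow preserves them. Chan and Jacob proved that supercritical phase gives long time existence for Calabi symmetric data when $n\geq3$ \cite[Theorem 1.2]{CJ}. The cotangent flow of Fu, Yau and Zhang \cite{FYZ}, which has the same fixed points, also exists for all time in the supercritical range. One might therefore hope to lower the threshold in \eqref{hyper} to $(n-2)\frac\pi2$. In fact it cannot be lowered at all, on any manifold or in any class.

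\begin{theorem}\label{main2}
Let $(X,\omega)$ be a compact K\"ahler manifold of dimension $n\geq2$. Let $I\subseteq\R$ be an open interval, and suppose that $[\alpha]$ has a representative whose phase takes values in $I$. Then $T(\alpha_0)=\infty$ for every such representative $\alpha_0$ if and only if
$$I\cap\left(-(n-1)\tfrac\pi2,\,(n-1)\tfrac\pi2\right)=\emptyset.$$
\end{theorem}

The ``if'' direction is \eqref{hyper}, and the converse is what we prove. Suppose, for example, that $\alpha$ solves the dHYM equation with $|\hat\theta|\leq(n-1)\frac\pi2$. Taking $\theta=\hat\theta$ in Theorem \ref{main} produces singular flows with $|\Theta(\alpha_0)-\hat\theta|\leq\eps$ everywhere and $\|\psi\|_{W^{2,q}}<\eps$. So the $C^2$ norm in the theorem of Han and Jin cannot be replaced by a $W^{2,q}$ norm with $q<\infty$, even for almost constant phase.

Our last result says that these singular flows are not exceptional.

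\begin{theorem}\label{main3}
In Theorem \ref{main} one can choose $\psi$ so that $T(\alpha+\ddb\psi')<\eps$ for every smooth $\psi'$ sufficiently close to $\psi$ in $C^0(X)$. Consequently, for each $\eps>0$ the set
$$\{\phi\in C^\infty(X)\,:\,T(\alpha+\ddb\phi)\geq\eps\}$$
is nowhere dense in $C^0(X)$.
\end{theorem}

We briefly describe the method and its origins. We take the Legendre transform $v$ of a local potential in one real variable, with dual variable $p$. An infinite eigenvalue then corresponds to $v_{pp}=0$, where the equation for $v$ is degenerate but still smooth. If another eigenvalue is negative, a cubic term in $v$ drives $v_{pp}$ to zero at a definite speed. A negative eigenvalue can coexist with the eigenvalue $+\infty$ only when the phase is below $(n-1)\frac\pi2$, and this explains the threshold. The role of this sign is already visible in the gradient estimate of \cite[Section 4]{CJ}.

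Legendre transforms and rotations were used to construct singular solutions of the special Lagrangian equation by Nadirashvili--Vl\u adu\c t \cite{NV}, Wang--Yuan \cite{WY} and Mooney--Savin \cite{MS}. We control the degenerate equation with an inequality of Oleinik \cite{OR}. Theorem \ref{main3} rests on a comparison of phases at saddle points, in the spirit of the uniqueness argument of Thomas and Yau \cite{TY}.

Theorem \ref{main} is a counterpart of the theorem of Neves \cite{N}, who found finite time singularities of Lagrangian mean curvature flow in every Hamiltonian isotopy class of embedded Lagrangians in a compact Calabi--Yau surface. See also \cite{SS} for singular flows starting close to special Lagrangians. Those are curvature singularities, whereas ours, like the example in \cite{CJ}, are analogous to a graph turning vertical. We do not address the question in \cite{CJ} of whether \eqref{flow} has higher order singularities.

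Section \ref{legendre} derives the transformed equation, and Section \ref{initial} constructs the initial form. Theorems \ref{main} and \ref{main2} are proved in Section \ref{point}, and Theorem \ref{main3} in Section \ref{persist}.

\section{The partial Legendre transform}\label{legendre}

The constant $\hat\theta$ has no effect on $\alpha_t$, so from now on we set it to zero. In holomorphic coordinates $z_j=x_j+iy_j$ write $\omega=\frac i4\sum g_{j\bar k}dz_j\wedge d\bar z_k$. To a real symmetric $2n\times2n$ matrix $M$ we associate a Hermitian matrix $M^\C$ by the rule $(D^2U)^\C=(4U_{z_j\bar z_k})$. Let $\Theta_g(M)$ be the sum of the arctangents of the eigenvalues of $g^{-1}M^\C$. If $\alpha_0=\ddb U_0$ locally, then $U=U_0+\phi_t$ solves
\begin{equation}\label{local}
U_t=\Theta_g(D^2U).
\end{equation}
The function $\Theta_g(M)$ is smooth in $(g,M)$, nondecreasing in $M$, and bounded by $n\frac\pi2$ in absolute value. It is uniformly elliptic on bounded sets of matrices. We will use the following standard fact.

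\begin{lemma}\label{schauder}
Let $U$ be a smooth solution of \eqref{local} on $B_{2\rho}\times[0,t']$, where $t'\leq1$, with $\|U(\cdot,t)\|_{C^4}\leq K$. Then each derivative of $U$ is bounded on $B_\rho\times[0,t']$ in terms of $K$, $\rho$, and bounds for $g$, $g^{-1}$, $U(\cdot,0)$ and their derivatives. The bounds do not depend on $t'$.
\end{lemma}
\begin{proof}
Differentiating \eqref{local} twice bounds $\partial_tD^2U$. Hence the linearized operator is uniformly parabolic, with coefficients that are Lipschitz in space and time. Apply the Schauder estimates, interior in space and up to the initial time \cite[Chapter IV]{LSU}, to the successive derivatives of $U$.
\end{proof}

In particular, the flow can be continued as long as $\phi_t$ stays bounded in $C^4(X)$. Next we compute the effect of a rank one term on the phase.

\begin{lemma}\label{rankone}
Let $Y\in\R^{2n}$ be nonzero. Put $\zeta_j=Y_{x_j}-iY_{y_j}$ and $m=\zeta^*(g+iM^\C)^{-1}\zeta$. Then ${\rm Re}\,m>0$, and for $s>0$,
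\begin{equation}\label{arg}
\Theta_g(M+s^{-1}Y\otimes Y)=\Theta_g(M)+\arg(s+im),\qquad \arg\in(0,\pi).
\end{equation}
In particular, if $M'-M$ has at most one positive eigenvalue, then $\Theta_g(M')<\Theta_g(M)+\pi$.
\end{lemma}
\begin{proof}
Writing $\zeta=(g+iM^\C)\zeta'$ gives ${\rm Re}\,m=\zeta'^*g\zeta'>0$. Since $(Y\otimes Y)^\C=\zeta\zeta^*$ and
$$\det(g+iM^\C+is^{-1}\zeta\zeta^*)=\det(g+iM^\C)\,(1+im/s),$$
the identity \eqref{arg} holds modulo $2\pi$. Both sides are continuous in $s$ and have the same limit as $s\to\infty$, so they are equal. For the last claim, note that $M'\leq M+Y\otimes Y$ for some nonzero $Y$.
\end{proof}

Now write $z=(x,w)$, where $x=x_1$ and $w=(y_1,x_2,y_2,\dots,x_n,y_n)$. If $U_{xx}>0$, the \emph{partial Legendre transform} of $U$ is the function of $\xi=(p,w)$ given by
$$v(p,w)=px-U(x,w),\qquad p=U_x(x,w).$$
Then $x=v_p$, $U_w=-v_w$ and $U_t=-v_t$. Differentiating once more gives
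\begin{equation}\label{hessian}
D^2U=-\begin{pmatrix}0&0\\0&v_{ww}\end{pmatrix}+\frac{Y\otimes Y}{v_{pp}},\qquad Y=(1,-v_{pw}).
\end{equation}
For an arbitrary symmetric matrix $S$ in the variables $(p,w)$, define $\Gamma_g(S)$ to be the right side of \eqref{arg} with
$$M=-(0\oplus S_{ww}),\qquad Y=(1,-S_{pw}),\qquad s=S_{pp}.$$

\begin{lemma}\label{transformed}
The function $\Gamma_g(S)$ is smooth for all $g>0$ and all $S$, and it is nonincreasing in $S$ on $\{S_{pp}>0\}$. If $U$ solves \eqref{local} and $U_{xx}>0$, then $\Theta_g(D^2U)=\Gamma_g(D^2v)$ at corresponding points, and
\begin{equation}\label{dual}
v_t=G(w,v_p,D^2v):=-\Gamma_{g(v_p,w)}(D^2v).
\end{equation}
\end{lemma}
\begin{proof}
Smoothness holds because $s+im$ lies in the open upper half plane for every real $s$. When $S_{pp}>0$, the quadratic form $M+s^{-1}Y\otimes Y$ takes at a vector $(x',w')$ the value
$$\sup_{p'\in\R}\Big(2p'x'-\big\langle S(p',w'),(p',w')\big\rangle\Big),$$
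which is nonincreasing in $S$. The remaining claims follow from \eqref{arg} and \eqref{hessian}.
\end{proof}

\section{The initial form}\label{initial}

Fix the data of Theorem \ref{main}. Moving $\theta$ by less than $\eps/4$, we may assume that $0<\theta<(n-1)\frac\pi2$. We can then choose real numbers $\mu_2,\dots,\mu_n$ with
\begin{equation}\label{mu}
\frac\pi2+\sum_{j=2}^n\arctan\mu_j=\theta,\qquad\mu_n<0.
\end{equation}
Set $h(w)=\frac12\sum_{j=2}^n\mu_jx_j^2$. The construction depends on small parameters $\kappa,c,\delta,\sigma,r$, which are chosen in this order.

We begin with a model in the variables $\xi=(p,w)$. Fix $b\in C_c^\infty(\R)$ with $b=p^2/2$ on $[-1,1]$ and $b''\leq1$. To obtain one, take $b$ even and give $b''$ a negative bump followed, far away, by a small positive one, so that $\int_0^\infty b''=\int_0^\infty pb''=0$. Let $\beta(\xi)=b(p)\chi_0(w)$, where $0\leq\chi_0\leq1$ is a cutoff function equal to $1$ for $|w|\leq1$. Let $\chi\in C_c^\infty(\R^{2n})$ equal $1$ near $\supp\beta$. For $0\leq\delta,\sigma\leq c\leq\kappa$ define
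$$V^{\delta,\sigma}=\kappa\Big(\frac{p^2}2-\beta\Big)-h+\chi\cdot\Big(\frac c2\,p\,x_n^2+\frac\delta{12}p^4+\frac\delta2p^2|w|^2+\frac\sigma2p^2\Big).$$
Thus for $|p|\leq1$ and $|w|\leq1$,
\begin{equation}\label{core}
V^{\delta,\sigma}=-h+\frac c2\,p\,x_n^2+\frac\delta{12}p^4+\frac\delta2p^2|w|^2+\frac\sigma2p^2,\qquad V^{\delta,\sigma}_{pp}=\sigma+\delta|\xi|^2.
\end{equation}

On all of $\R^{2n}$ we have $D^2V^{\delta,\sigma}=-D^2h+O(\kappa)$, and $\Gamma_{\Id}(-D^2h)=\theta$ by \eqref{mu}. Fix $\kappa\in(0,\frac12)$ so small that $\supp\chi\subset\{|p|<1/\kappa\}$ and
\begin{equation}\label{modelphase}
|\Gamma_{\Id}(D^2V^{\delta,\sigma})-\theta|<\eps/4.
\end{equation}
Since $\beta_{pp}\leq1$, we can then fix $c>0$ so small that
\begin{equation}\label{convex}
V^{\delta,\sigma}_{pp}\geq\sigma+\delta|\xi|^2\ \text{ on }\supp\beta,\qquad V^{\delta,\sigma}_{pp}\geq\kappa/2\ \text{ elsewhere}.
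\end{equation}
The following computation is the source of the singularity.

\begin{lemma}\label{sign}
Let $g$ be any smooth metric with $g(0)=\Id$, and let $V=V^{\delta,0}$ with $\delta>0$. Then $\partial_p^2\big(G(w,V_p,D^2V)\big)=-2\gamma$ at $\xi=0$, where
$$\gamma=\frac{c^2|\mu_n|}{(1+\mu_n^2)^2}-\delta-2\delta\sum_{j=2}^n\frac1{1+\mu_j^2}.$$
\end{lemma}
\begin{proof}
On the axis $w=0$, near the origin, \eqref{core} gives $V_p=\delta p^3/3$, $V_{pp}=\delta p^2$ and $V_{pw}=0$. So $g(V_p,0)=\Id+O(p^3)$, and since $\Gamma$ is smooth we may replace $g$ by $\Id$. For $p\neq0$ the Hermitian matrix associated to \eqref{hessian} is diagonal, with entries
$$\frac1{\delta p^2}-\delta p^2,\qquad\mu_j-2\delta p^2\quad(1<j<n),\qquad\mu_n-cp-2\delta p^2.$$
Summing their arctangents and using $\mu_n<0$, we find
$$\Gamma_{\Id}(D^2V)=\theta-\frac{cp}{1+\mu_n^2}+\gamma p^2+O(p^3).$$
Since $G=-\Gamma$, the lemma follows.
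\end{proof}

Fix any $\delta\in(0,c]$ small enough that $\gamma>0$. We return to the original variables by setting
$$U^{\delta,\sigma}(x,w)=\sup_p\big(px-V^{\delta,\sigma}(p,w)\big).$$
For $\sigma>0$ this function is smooth by \eqref{convex}, and its partial Legendre transform is $V^{\delta,\sigma}$. Wherever $(x/\kappa,w)\notin\supp\chi$ it agrees with
$$P_1=\frac{x^2}{2\kappa}+h(w).$$
In particular $U^{\delta,\sigma}_x(\pm1,w)=\pm1/\kappa$, and $U^{\delta,\sigma}=P_1$ near $\{|z|\geq R_1\}$ for some $R_1\geq2$ independent of $\sigma$.

Write $Z_s=\{|x|\leq s,\ |w|\leq s\}$. The map $\xi\mapsto(V^{\delta,\sigma}_p,w)$ fixes the origin and is Lipschitz, uniformly in $\sigma$. By \eqref{convex} there is therefore a constant $c_1>0$, independent of $\sigma$, with
\begin{equation}\label{away}
V^{\delta,\sigma}_{pp}(\xi)\geq c_1\qquad\text{whenever }\big(V^{\delta,\sigma}_p(\xi),w\big)\notin Z_{1/8}.
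\end{equation}
Hence, by \eqref{hessian}, $D^2U^{\delta,\sigma}$ and all of its derivatives are bounded outside $Z_{1/8}$ independently of $\sigma$.

It remains to glue the model into $\alpha$ while controlling the phase. Choose coordinates centered at $o$ in which $g(0)=\Id$ and $\alpha(o)$ is diagonal, with eigenvalues $\nu_j$. After subtracting a pluriharmonic polynomial from a local potential, we have
$$\alpha=\ddb(P_0+\mathcal R),\qquad P_0=\tfrac12\sum\nu_jx_j^2,\qquad\mathcal R=O(|z|^3).$$
Join $P_0$ to $P_1$ by the quadratic forms $P_s=\frac12\sum\nu_j(s)x_j^2$ for which each $\arctan\nu_j(s)$ is affine in $s\in[0,1]$. Then $\Theta_{\Id}(D^2P_s)$ is also affine in $s$. Fix a smooth function $\varsigma:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For large $L$ put
$$s(z)=\varsigma\big(L^{-1}\log(|z|/R_1)\big),\qquad
W(z)=\begin{cases}U^{\delta,\sigma}(z),&|z|\leq R_1,\\ P_{s(z)}(z),&|z|\geq R_1.\end{cases}$$
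Then $W$ is smooth, and $W=P_0$ for $|z|\geq R_2:=e^{2L}R_1$. Since $|z||Ds|+|z|^2|D^2s|\leq C/L$, we have $D^2W=D^2P_s|_{s=s(z)}+O(1/L)$ for $|z|\geq R_1$. Together with \eqref{modelphase}, this lets us fix $L$, independently of $\sigma$, so that
\begin{equation}\label{Wphase}
\Theta_{\Id}(D^2W)\text{ is within $\eps/2$ of the interval joining }\Theta(\alpha)(o)\text{ to }\theta.
\end{equation}

Finally, let $\chi_1$ be a cutoff function equal to $1$ on $\{|z|\leq R_2\}$ and supported in $\{|z|<2R_2\}$. For small $r>0$ define $\Omega=\{|z|<2R_2r\}$ and
\begin{equation}\label{psi}
\psi(z)=r^2(W-P_0)(z/r)-\chi_1(z/r)\mathcal R(z),\qquad\alpha_0=\alpha+\ddb\psi.
\end{equation}
A local potential for $\alpha_0$ is then
\begin{equation}\label{potential}
r^2W(z/r)+\big(1-\chi_1(z/r)\big)\mathcal R(z).
\end{equation}

\section{A singularity at one point}\label{point}

The flow is invariant when $\omega$, $\alpha_t$, $\phi_t$ and $t$ are all multiplied by $r^{-2}$. We make this rescaling, use $z/r$ as the new coordinate, and keep the same letters. A constant is called \emph{uniform} if it is independent of $t$ and of the small positive parameters $\sigma$ and $r$. By \eqref{away} and \eqref{potential}, the rescaled data have the following properties.
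\begin{itemize}
\item Every point has a holomorphic coordinate ball of uniform size in which $g$, $g^{-1}$ and all their derivatives are uniformly bounded. On $Z_1$ we have $g=\Id+O(r)$ and $g(0)=\Id$.
\item Outside $Z_{1/8}$, the form $\alpha_0$ has local potentials whose derivatives are all uniformly bounded.
\item Near $Z_1$ we have $\alpha_t=\ddb U$, where $U=U^{\delta,\sigma}+\phi_t$ solves \eqref{local}.
\end{itemize}

Abbreviate $V=V^{\delta,\sigma}$. As long as $U_{xx}>0$ on $Z_1$, the partial Legendre transform $v(\cdot,t)$ of $U(\cdot,t)$ is defined on
$$D_t=\{(p,w)\,:\,|w|\leq1,\ U_x(-1,w,t)\leq p\leq U_x(1,w,t)\},$$
and $\Lambda_t(\xi)=(v_p(\xi,t),w)$ is a diffeomorphism from $D_t$ to $Z_1$. Set
$$f=v-V,\qquad E=\sum_{|J|\leq4}(\partial^Jf)^2,$$
where $J$ runs over multi-indices in $\xi$. We will show that $E$ stays small for a time that does not shrink with $\sigma$. Equation \eqref{dual} is not uniformly parabolic in this limit, so we use the following inequality of Oleinik (see \cite{OR}). We recall its short proof.

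\begin{lemma}\label{oleinik}
Let $A=(A^{kl})$ be a field of nonnegative symmetric matrices on a ball of radius $d$, with $\|A\|_{C^2}\leq K$. At the center of the ball, every symmetric matrix $M$ satisfies
$$|(\partial_jA^{kl})M_{kl}|^2\leq C\tr(MAM),$$
where $C$ depends only on $d$, $K$ and the dimension.
\end{lemma}
\begin{proof}
After a rotation, $A$ is diagonal at the center. By Taylor's formula, a nonnegative function $u$ with bounded $C^2$ norm satisfies $|Du|^2\leq Cu$ at the center. Applying this to $A^{kk}$ and to $A^{kk}+A^{ll}\pm2A^{kl}$ gives $|DA^{kl}|^2\leq C(A^{kk}+A^{ll})$. The claim follows, because $\tr(MAM)=\sum_{k,l}A^{kk}M_{kl}^2$.
\end{proof}

\begin{proposition}\label{uniform}
There are uniform constants $\tau\in(0,1)$ and $C$ such that, for $t<\min(T,\tau)$, we have $U_{xx}>0$ on $Z_1$ and
$$\sup_{D_t}E\leq Ct,\qquad\|\phi_t\|_{C^4(X\setminus Z_{1/2})}\leq Ct.$$
\end{proposition}
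\begin{proof}
Let $\eps_0=\min(\frac1{16},\frac{c_1}2)$. Suppose that $t'<\min(T,1)$, and that on $[0,t']$ we have
\begin{equation}\label{boot}
U_{xx}>0\text{ on }Z_1,\qquad\sup_{D_t}E\leq\eps_0^2,\qquad\|\phi_t\|_{C^4(X\setminus Z_{1/2})}\leq\eps_0.
\end{equation}
Then the sets $D_t$ are uniformly bounded, $v$ is uniformly bounded in $C^4(D_t)$, and $U_{xx}=1/v_{pp}\geq1/C$. We will deduce the two asserted estimates on $[0,t']$, with $C$ independent of $t'$. This suffices: \eqref{boot} holds for $t'=0$, and if $C\tau<\eps_0^2$, the set of $t'$ for which it holds is open and closed in $[0,\min(T,\tau))$.

We first work away from the origin. If $\Lambda_t(\xi)\notin Z_{1/4}$, then $(V_p(\xi),w)\notin Z_{1/8}$, so $v_{pp}\geq c_1/2$ by \eqref{away}. By \eqref{hessian} and its derivatives, $U$ is uniformly bounded in $C^4(Z_1\setminus Z_{1/4})$. Together with \eqref{boot}, this bounds $\phi_t$ in $C^4(X\setminus Z_{1/4})$. Lemma \ref{schauder} now bounds all derivatives of $\phi_t$, in space and time, outside $Z_{1/3}$. As $\phi_0=0$, we obtain
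$$\|\phi_t\|_{C^4(X\setminus Z_{1/3})}\leq Ct.$$
Fix $z\in Z_1\setminus Z_{1/3}$. The point $\xi=(U_x,w)$ and the $4$-jet of $v$ at $\xi$ are smooth functions of $z$ and the $4$-jet of $U$ at $z$, in the region $U_{xx}\geq1/C$. Hence both differ by $O(t)$ from their initial values. Since $V$ is uniformly bounded in $C^5$ on bounded sets,
\begin{equation}\label{outer}
E(\xi,t)\leq Ct^2\qquad\text{if }\Lambda_t(\xi)\notin Z_{1/3}.
\end{equation}

Now consider a point with $\Lambda_t(\xi)\in Z_{1/2}$. Its distance from $\partial D_t$ has a uniform positive lower bound, because $\Lambda_t$ has bounded derivative and maps $\partial D_t$ to $\partial Z_1$. Let
$$\mathcal L=\partial_t-A^{kl}\partial_k\partial_l-A^0\partial_p$$
be the linearization of \eqref{dual} at $v$. By Lemma \ref{transformed}, the matrix $A=(A^{kl})$ is nonnegative, and $A$ and $A^0$ are uniformly bounded in $C^2(D_t)$. Note that no positive lower bound for $v_{pp}$ is needed here.

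Apply $\partial^J$ to \eqref{dual}. Every term involving at most four derivatives of $v$ is uniformly bounded. Thus $\mathcal L\partial^Jv=O(1)$ for $|J|\leq3$, while for $|J|=4$ the chain rule gives
$$\mathcal L\partial^Jv=\sum_jJ_j\,(\partial_jA^{kl})\,\partial^{J-e_j}v_{kl}+O(1).$$
Here $\partial_jA^{kl}$ is the full derivative of $A^{kl}$ as a function of $\xi$. The same formulas hold with $f$ in place of $v$, since the derivatives of $V$ are uniformly bounded on $D_t$. Put
$$\mathcal G=\sum_{|J|\leq4}A^{kl}\,\partial^Jf_k\,\partial^Jf_l.$$
If $|J'|=3$ and $M=D^2\partial^{J'}f$, then $\tr(MAM)\leq\mathcal G$. So Lemma \ref{oleinik} and the bound $E\leq1$ yield
$$\mathcal LE\leq-2\mathcal G+C\sqrt{\mathcal G}+C\leq C'.$$

Choose a uniform constant $C''$ larger than $C'$ and the constant in \eqref{outer}. Suppose that $E-C''t$ has a positive maximum on the compact set $\{(\xi,t):0\leq t\leq t',\ \xi\in D_t\}$. At the maximum, $t>0$ and $\Lambda_t(\xi)\in Z_{1/3}$. Hence $\xi$ is an interior point and $\mathcal L(E-C''t)\geq0$, which is a contradiction. Therefore $E\leq C''t$.
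\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $U_x(\pm1,w,t)=\pm1/\kappa+O(t)$, we may shrink $\tau$ so that $D_t$ contains the unit ball. By \eqref{dual}, $\partial_tv_{pp}$ is a uniformly Lipschitz function of $w$ and the $4$-jet of $v$. Lemma \ref{sign} and Proposition \ref{uniform} therefore give
$$\partial_tv_{pp}=-2\gamma+O\big(|\xi|+\sigma+\sqrt t\,\big)$$
on the unit ball. Choose a small uniform radius $d$, and then shrink $\tau$ again. Using also \eqref{core} and \eqref{convex}, we find a uniform $c_2>0$ such that, for all small $\sigma$ and all $t<\min(T,\tau)$,
\begin{gather}
-3\gamma\leq\partial_tv_{pp}\leq-\gamma\quad\text{and}\quad D^2(v_{pp})\geq\delta\,\Id\qquad\text{on }\overline B_d,\label{inner}\\
v_{pp}\geq c_2\qquad\text{on }D_t\setminus B_d.\label{rest}
\end{gather}
Fix such a $\sigma>0$, independent of $r$, with $\sigma<\gamma\tau$. Since $0<v_{pp}(0,t)\leq\sigma-\gamma t$ for $t<\min(T,\tau)$, we conclude that
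$$T\leq\sigma/\gamma<\tau.$$

Thus all of our estimates hold on $[0,T)$. By \eqref{inner}, $v_{pp}$ converges uniformly on $\overline B_d$, as $t\to T$, to a strictly convex function $s_T\geq0$, and
\begin{equation}\label{rate}
s_T+\gamma(T-t)\leq v_{pp}\leq s_T+3\gamma(T-t).
\end{equation}
If $s_T$ were positive, then \eqref{rest}, \eqref{hessian} and Proposition \ref{uniform} would bound $\phi_t$ in $C^4(X)$, and the flow would extend past $T$. So $s_T$ has a zero $\xi_*$, which is unique by strict convexity. It follows that $\min_{D_t}v_{pp}$ is comparable to $T-t$ for $t$ near $T$.

By \eqref{hessian}, on $Z_1$ the matrix $(D^2U)^\C$ is the sum of a bounded matrix and $\zeta\zeta^*/v_{pp}$, where $1\leq|\zeta|\leq C$. Weyl's inequalities give
$$\lambda_1=\frac{\zeta^*g^{-1}\zeta}{v_{pp}}+O(1),\qquad\lambda_j=O(1)\quad(j\geq2).$$
Outside $Z_1$ all eigenvalues are bounded. This proves the estimates in (ii).

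The limit $o_*=\lim_{t\to T}\Lambda_t(\xi_*)$ exists, because $\partial_tv_p$ is bounded. Suppose that $|\Lambda_t(\xi)-o_*|\geq\rho>0$ and that $t$ is close to $T$. Then either $\xi\notin B_d$ or $|\xi-\xi_*|\geq\rho/C$. In both cases \eqref{rest} and \eqref{rate} bound $v_{pp}$ below by a positive constant depending on $\rho$. Hence $\phi_t$ is bounded in $C^4$ on compact subsets of $X\setminus\{o_*\}$, and (iii) follows from Lemma \ref{schauder}.

Finally we undo the rescaling and choose $r$, keeping all other parameters fixed. The singular time is at most $r^2$. By \eqref{psi}, $\psi$ is bounded in $C^2$ independently of $r$, and its support has volume $O(r^{2n})$. So $\|\psi\|_{W^{2,q}}\to0$ as $r\to0$. On $\Omega$ we have $g=\Id+O(r)$, and the Hessian of \eqref{potential} is $D^2W(z/r)+O(r)$. Thus (i) follows from \eqref{Wphase} once $r$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
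If the intersection is empty, then the open interval $I$ lies in $((n-1)\frac\pi2,\infty)$ or in its negative. Long time existence follows from \eqref{hyper}, applied to $\alpha_0$ or to $-\alpha_0$.

Otherwise, pick $\theta$ in the intersection and a representative $\alpha$ with phase in $I$. Changing all signs if necessary, we may assume that $\theta\geq0$. Fix $o\in X$. The closed interval joining $\Theta(\alpha)(o)$ to $\theta$ is a compact subset of $I$. So for small $\eps$, the form $\alpha_0$ given by Theorem \ref{main} has phase in $I$ on all of $X$, while $T(\alpha_0)<\infty$.
\end{proof}

\section{Persistence under $C^0$ perturbations}\label{persist}

A $C^0$ perturbation destroys all of the derivative estimates above, so Theorem \ref{main3} needs a different argument. It is based on the limiting model $U^{0,0}$, which has a crease along a real hypersurface. For a nearby smooth solution, the usual maximum principle shows that the bottom of the crease rises at least at a certain speed. A maximum principle at saddle points shows that it rises more slowly. We begin with the latter principle.

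\begin{lemma}\label{saddle}
Let $B\subset\R^{2n}$ be an open ball, let $z_\pm\in B$, and let $F$ be smooth on $\overline B\times[0,t_1]$. Define
$$\mathfrak m(t)=\sup_{\mathcal P}\min_{\mathcal P}F(\cdot,t),$$
where $\mathcal P$ runs over paths in $\overline B$ from $z_-$ to $z_+$. Assume that
\begin{enumerate}[(a)]
\item $\max_{\partial B}F(\cdot,t)<\mathfrak m(t)<F(z_\pm,t)$ for all $t$;
\item $F_t\leq0$ wherever $D^2F$ has at most one positive eigenvalue.
\end{enumerate}
Then $\mathfrak m$ is nonincreasing.
\end{lemma}
\begin{proof}
Adding a small linear function of $z$ to $F$ preserves (a) and (b), and changes $\mathfrak m$ by a uniformly small amount. By the theorems of Sard and Fubini, we may therefore assume that, for almost every $t$, all critical points of $F(\cdot,t)$ in $\overline B$ are nondegenerate. Since $\mathfrak m$ is Lipschitz, it is enough to prove $\mathfrak m'(t_0)\leq0$ at each such time $t_0\in(0,t_1)$ where $\mathfrak m$ is differentiable.

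For $t$ near $t_0$, the critical points with values near $\mathfrak m(t_0)$ are nondegenerate, lie in $B$, and form finitely many smooth curves $z^{(j)}(t)$. For small $s>0$, the sets
$$\{F(\cdot,t)\geq\mathfrak m(t)+s\}\subset\{F(\cdot,t)\geq\mathfrak m(t)-s\}$$
are compact in $B$ and contain $z_\pm$, by (a). The two points can be joined in the larger set but not in the smaller one. By Morse theory \cite[\S3]{Mi}, the larger set is obtained from the smaller, up to homotopy, by attaching one cell for each critical point at level $\mathfrak m(t)$. The dimension of the cell is the number of positive eigenvalues of $D^2F$ at that point. Only $1$-cells can join two components. Hence $\mathfrak m(t)=F(z^{(j)}(t),t)$ for some $j$ for which $D^2F$ has exactly one positive eigenvalue.

The same $j$ occurs along a sequence of times decreasing to $t_0$. By continuity the equality also holds at $t_0$, and so $\mathfrak m'(t_0)=F_t(z^{(j)}(t_0),t_0)\leq0$ by (b).
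\end{proof}

Let $U_*=U^{0,0}$, which is continuous, and put $k(z)=x-\frac c2x_n^2$. For $|p|\leq1$ and $|w|\leq1$, \eqref{core} gives $px-V^{0,0}=h+pk$. By \eqref{convex}, the left side is a concave function of $p\in\R$. Therefore
\begin{equation}\label{crease}
U_*\geq h+|k|\ \text{ on }Z_1,\qquad U_*=h\ \text{ on }Z_1\cap\{k=0\}.
\end{equation}

\begin{proposition}\label{obstruction}
There are $\eta,t_1\in(0,1)$ with the following property. If $|g-\Id|\leq\eta$ on $Z_1$, then no smooth solution $U$ of \eqref{local} on $Z_1\times[0,t_1]$ satisfies $|U(\cdot,0)-U_*|\leq\eta$.
\end{proposition}
\begin{proof}
Consider the function
$$\vartheta(p)=\frac\pi2+\sum_{j=2}^{n-1}\arctan\mu_j+\arctan(\mu_n-cp).$$
By \eqref{mu}, $\vartheta(0)=\theta$ and $\vartheta''(0)>0$. So there are $\ell\in(0,\frac12)$ and $\eps_1>0$ with
$$\tfrac12\big(\vartheta(\ell)+\vartheta(-\ell)\big)=\theta+5\eps_1.$$
Our barriers are built from the quadratic polynomials
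$$Q=\frac N2x^2-\frac1N|w|^2,\qquad\Phi^\pm=h\pm\ell k+Q,\qquad\Phi=h-Q.$$
As $N\to\infty$ we have $\Theta_{\Id}(D^2\Phi^\pm)\to\vartheta(\pm\ell)$ and $\Theta_{\Id}(D^2\Phi)\to\theta-\pi$. Fix $N$ so large that, for all $g$ close enough to $\Id$,
\begin{equation}\label{barriers}
\Theta_g(D^2\Phi^\pm)>\vartheta(\pm\ell)-\eps_1,\qquad\Theta_g(D^2\Phi)+\pi<\theta+\eps_1.
\end{equation}
Since $x^2\leq2k^2+\frac{c^2}2|w|^4$, we can fix $\rho\in(0,1)$ with
\begin{equation}\label{Q}
Q\leq\frac14|k|-\frac1{2N}|w|^2\qquad\text{on }\overline B_\rho.
\end{equation}
Below we take $t_1$ small, and then $\eta$ small. Suppose that a solution $U$ as in the statement exists.

By \eqref{crease} and \eqref{Q}, $U_*-\Phi^\pm\geq\frac14|k|+\frac1{2N}|w|^2$ on $\overline B_\rho$, and the right side is positive on $\partial B_\rho$. Because $|U_t|\leq n\frac\pi2$, the functions $\Phi^\pm+t(\vartheta(\pm\ell)-\eps_1)-\eta$ lie below $U$ on the parabolic boundary of $B_\rho\times[0,t_1]$ when $t_1$ is small. They are subsolutions by \eqref{barriers}, so they lie below $U$ throughout. Averaging the two inequalities on the $x$-axis gives
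\begin{equation}\label{lower}
U(x,0,t)\geq t(\theta+4\eps_1)-\eta\qquad\text{for }|x|\leq\rho.
\end{equation}

For the opposite bound, fix a smooth function $\Psi\geq0$ that vanishes on $B_{3\rho/4}$ and satisfies $U_*-\Phi-\Psi\leq-1$ on $\partial B_\rho$. Fix also a smooth function $K\geq\theta+2\eps_1$, with equality on $B_{\rho/2}$ and with $K\geq n\frac\pi2$ outside $B_{3\rho/4}$. We apply Lemma \ref{saddle} on $B_\rho$ to
$$F=U-\Phi-\Psi-tK,\qquad z_\pm=(\pm\rho/4,0).$$

Hypothesis (b) is clear outside $B_{3\rho/4}$. At a point of $B_{3\rho/4}$ where $D^2F$ has at most one positive eigenvalue, Lemma \ref{rankone} and \eqref{barriers} give
$$U_t=\Theta_g(D^2U)<\Theta_g(D^2\Phi+tD^2K)+\pi\leq\theta+\eps_1+Ct\leq K,$$
provided $t_1$ is small. So (b) holds.

Every path from $z_-$ to $z_+$ meets $\{k=0\}$, where $U_*-\Phi=Q\leq0$. Testing also with the straight segment and using \eqref{lower}, we obtain
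\begin{equation}\label{levels}
\mathfrak m(0)\leq\eta,\qquad\mathfrak m(t)\geq2\eps_1t-\eta.
\end{equation}
Moreover $|F_t|\leq C$ with $C$ independent of $U$. Hence
$$\max_{\partial B_\rho}F\leq-1+\eta+Ct,\qquad-\eta\leq\mathfrak m(t)\leq\eta+Ct,\qquad F(z_\pm,t)\geq\frac\rho4-\eta-Ct.$$
This gives (a) for small $t_1$ and $\eta$. Lemma \ref{saddle} and \eqref{levels} now imply $2\eps_1t_1-\eta\leq\eta$, which is false if $\eta<\eps_1t_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
The constants $\eta$ and $t_1$ are determined once $\kappa$ and $c$ are fixed, and
$$|U^{\delta,\sigma}-U_*|\leq\sup|V^{\delta,\sigma}-V^{0,0}|\leq C(\delta+\sigma).$$
In the proof of Theorem \ref{main}, each of $\delta$, $\sigma$ and $r$ only had to be sufficiently small. We may therefore also require that $|U^{\delta,\sigma}-U_*|\leq\eta/2$, and that the rescaled metric satisfies $|g-\Id|\leq\eta$ on $Z_1$.

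Let $\psi'$ be smooth with $|\psi'-\psi|\leq r^2\eta/2$. After rescaling, $\alpha+\ddb\psi'$ has a potential on $Z_1$ within $\eta$ of $U_*$. Proposition \ref{obstruction} then gives $T(\alpha+\ddb\psi')\leq r^2t_1$, which is less than $\eps$ for small $r$.

For the last assertion, let $\mathcal O\subset C^0(X)$ be open and nonempty, and pick a smooth $\phi\in\mathcal O$. Apply what we have just proved to $\alpha+\ddb\phi$, with a sufficiently small $\eps'\leq\eps$ and with $q>n$, so that $W^{2,q}$ embeds in $C^0$. We obtain a $C^0$ ball about $\phi+\psi$, contained in $\mathcal O$, in which every smooth potential has maximal time less than $\eps$.
\end{proof}

\end{document}
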